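\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}{\widetilde{\nabla}}
\DeclareMathOperator{\dv}{div}

\title{LOCAL CONDITIONAL REGULARITY FOR THE LANDAU--COULOMB EQUATION BY THE ENERGY METHOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ben Porat on the space homogeneous Landau equation with Coulomb potential: an H-solution that lies in $L^\infty_tL^q_v$ on a cylinder, for some $q>3$, is a classical solution there, with H\"older continuous derivatives. The proof applies one $L^2$ energy estimate to the successive velocity derivatives of the solution. It uses no De Giorgi--Nash--Moser, Calder\'on--Zygmund or Schauder theory.
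\end{abstract}

\section{Introduction}

We consider nonnegative weak solutions $f=f(t,v)$, $v\in\R^3$, of the space homogeneous Landau equation with Coulomb potential. With summation over repeated indices, the equation is
\begin{equation}\label{landau}
\partial_tf=A_{ij}\partial_i\partial_jf+8\pi f^2,
\end{equation}
where
\[
A(t,\cdot)=a*f(t,\cdot),\qquad a(z)=\frac{\Pi(z)}{|z|},\qquad \Pi(z)=I-\frac{z\otimes z}{|z|^2}.
\]
Villani \cite{V} constructed global weak solutions, called H-solutions, for all data of finite mass, energy and entropy. Desvillettes \cite{D} showed that their entropy production controls $\nabla\sqrt f$ locally in $L^2$. They thus resemble Leray's solutions of the Navier--Stokes equations, and one may ask for regularity criteria like that of Serrin \cite{Se}.

Criteria with an integrability hypothesis over the whole velocity space are given in \cite{Si,ABDL,GL}. Guillen and Silvestre \cite{GS} ruled out blow-up for smooth, rapidly decaying data. Related results include weak--strong uniqueness for regular data \cite{T1} and a priori bounds for smooth solutions in terms of mass, energy and entropy \cite{X}. These works do not treat an arbitrary H-solution under a purely local hypothesis.

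Such a local criterion was proved by Ben Porat \cite{BP}, who assumes a bound in $L^\infty_tL^q_v$, $q>3$, on one cylinder. That proof uses Desvillettes' estimate, the De Giorgi--Nash--Moser theorem, the Calder\'on--Zygmund theorem, solvability and uniqueness for parabolic problems in $W^{2,1}_q$, and Schauder estimates. Golse, Imbert, Ji and Vasseur \cite[Appendix A.1]{GIJV} later sketched, again from classical parabolic theory, the higher regularity of locally bounded solutions.

We prove Ben Porat's theorem (Theorem \ref{main}) without any of these tools. The inequalities of H\"older, Young and Sobolev suffice, and there is no separate step in which $f$ is shown to be bounded or H\"older continuous. The argument runs as follows.
\begin{enumerate}
\item Since $q>3$, the kernel $\nabla a$ is locally in $L^{q'}$. By Young's inequality, $A$ has one more velocity derivative than $f$, and in particular it is Lipschitz in $v$ (Lemma \ref{coef}).
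\item For such a matrix, an $L^2$ solution of $\partial_tu=\partial_i\partial_j(A_{ij}u)+\dv F$ with $F\in L^2$ has its gradient in $L^2$ (Lemma \ref{energy}).
\item Each derivative $u=\partial^\beta f$ solves an equation of this form, and H\"older's inequality puts $F$ in $L^2$. By induction $f$ is smooth in $v$ (Theorem \ref{sobolev}). Regularity in $t$ is then read off from the equation.
\end{enumerate}

The ingredients are classical. Step 2 is Friedrichs' mollifier argument \cite{F}, and global versions of it for Fokker--Planck equations are proved by Bonicatto, Ciampa and Crippa \cite{BCC}. Energy estimates on successive derivatives were used for the Landau equation with hard potentials by Desvillettes and Villani \cite{DV}. Splitting $A$ into a near and a far part is standard, and is also done in \cite{BP}. Our contribution is the observation that the local $L^q$ bound alone both starts and closes the $L^2$ induction.

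\section{Preliminaries and Main Results}

\subsection{General Notations}

Throughout, $\omega=J\times B$, where $J=(0,S)\subset[0,T]$ and $B\subset\R^3$ is an open ball. The symbols $\nabla$, $\dv$, $\partial_i$, $\partial^\beta$ and $*$ refer to the velocity variable, and $q'=q/(q-1)$. We say that $u\in L^r_tW^{k,s}_v$ \emph{locally} if $u\in L^r(J';W^{k,s}(B'))$ for every cylinder $J'\times B'\Subset\omega$.

For $0<\alpha<1$, the space $C^{2+\alpha,1+\alpha/2}(\overline\Omega)$ consists of the functions $u$ such that $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are $\alpha$-H\"older continuous on $\overline\Omega$ for the parabolic distance $|v-w|+|t-s|^{1/2}$. The space $H^*_{\alpha+2}(\overline\Omega)$ of \cite{BP} is a weighted version of it. There the suprema and H\"older quotients of the same four functions are multiplied by nonnegative powers of the distance to the parabolic boundary, and for $\partial_tu$ only increments in $v$ are measured. For bounded $\Omega$ the weights are bounded, so
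\[
C^{2+\alpha,1+\alpha/2}(\overline\Omega)\subset H^*_{\alpha+2}(\overline\Omega).
\]

\subsection{The Landau Equation and H-Solutions}

In the sense of distributions,
\[
b_i(z):=\partial_ja_{ij}(z)=-\frac{2z_i}{|z|^3},\qquad \partial_i\partial_ja_{ij}=-8\pi\delta_0.
\]
We write $\tn=\nabla_v-\nabla_w$, $\Pi=\Pi(v-w)$ and
\[
G(t,v,w)=\sqrt{\frac{f(t,v)f(t,w)}{|v-w|}}.
\]

\begin{defn}[\cite{V}]\label{Hsol}
An \emph{H-solution} on $[0,T]\times\R^3$ is a nonnegative function $f\in C([0,T];\mathcal D'(\R^3))$ with the following properties.
\begin{enumerate}
\item Each $f(t)$ has finite mass, energy and entropy. Mass, momentum and energy are constant in time, and the entropy never exceeds its initial value.
\item The distribution $\Pi\tn G$, defined on $\{v\neq w\}$, belongs to $L^2((0,T)\times\R^6)$.
\item For $\varphi\in C^1([0,T];C_c^\infty(\R^3))$ and $0\le s\le t\le T$,
\begin{equation}\label{Hform}
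\Big[\int f\varphi\,dv\Big]_s^t-\int_s^t\!\!\int f\partial_\tau\varphi\,dv\,d\tau
=-\int_s^t\!\!\iint G\,\Pi\tn G\cdot\big(\nabla\varphi(\tau,v)-\nabla\varphi(\tau,w)\big)\,dv\,dw\,d\tau.
\end{equation}
\end{enumerate}
\end{defn}

Property 2 says that the total entropy production is finite. It is part of Villani's notion and is what gives \eqref{Hform} a meaning; \cite{BP} refers to \cite{V} on this point. From property 1 we use only that the mass $M=\int f(t,v)\,dv$ is constant.

\subsection{Known and New Results}

We recall Villani's weak continuity estimate, with its proof.

\begin{prop}[{\cite[Theorem 3]{V}}]\label{time}
Let $f$ be an H-solution. There is a constant $C$ such that, for all $s,t\in[0,T]$ and all smooth $\psi\in W^{2,\infty}(\R^3)$,
\[
\Big|\int\psi(v)\big(f(t,v)-f(s,v)\big)\,dv\Big|\le C\|\psi\|_{W^{2,\infty}}|t-s|^{1/2}.
\]
\end{prop}

\begin{proof}
By truncation we may assume that $\psi$ has compact support. Since $\nabla\psi$ is bounded and Lipschitz, $|\nabla\psi(v)-\nabla\psi(w)|^2\le C\|\psi\|^2_{W^{2,\infty}}|v-w|$. At each time, $G\,|\nabla\psi(v)-\nabla\psi(w)|$ therefore has $L^2(\R^6)$ norm at most $CM\|\psi\|_{W^{2,\infty}}$. Apply the Cauchy--Schwarz inequality in \eqref{Hform}.
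\end{proof}

The following statement contains the main theorem of \cite{BP}.

\begin{thm}\label{main}
Let $f$ be an H-solution on $[0,T]\times\R^3$. Assume that, for some $q>3$ and $S_0>0$,
\begin{equation}\label{hyp}
\|f(t,\cdot)\|_{L^q(B)}\le S_0\qquad\text{for all }t\in J.
\end{equation}
Then $f$ is a classical solution of \eqref{landau} in $\omega$, all the derivatives $\partial^\beta f$ are locally Lipschitz in $\omega$, and
\[
f\in C^{2+\alpha,1+\alpha/2}(\overline\Omega)\subset H^*_{\alpha+2}(\overline\Omega)
\qquad\text{for all }0<\alpha<1\text{ and all }\Omega\Subset\omega.
\]
\end{thm}

\section{Conditional Regularity}

\subsection{From H-Solutions to $L^\infty_tW^{k,2}_v$}

From now on $f$ is an H-solution satisfying \eqref{hyp}. We may assume that $M>0$, since otherwise $f=0$, and that $3<q\le6$, since $B$ is bounded. The aim of this section is the following result.

\begin{thm}\label{sobolev}
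For every integer $k\ge0$,
\begin{equation}\tag{$P_k$}
f\in L^\infty_tW^{k,2}_v\cap L^2_tW^{k+1,2}_v\quad\text{locally}.
\end{equation}
\end{thm}

Because $2q'<3$, the function $|z|^{-2}$ belongs to $L^{q'}_\loc(\R^3)$. Using H\"older's inequality on $B$ and the mass outside $B$, we get for every ball $B'\Subset B$
\begin{equation}\label{abs}
\sup_{(t,v)\in J\times B'}\int\big(|v-w|^{-1}+|v-w|^{-2}\big)f(t,w)\,dw<\infty.
\end{equation}
In particular $A$ is finite at every point of $\omega$.

We begin with ellipticity. Quantitative bounds are known \cite{DV,ALL}, but compactness gives what we need.

\begin{prop}[Local ellipticity]\label{ell}
On each compact set $K\subset\omega$ we have $A\ge cI$ for some $c>0$.
\end{prop}

\begin{proof}
For $(t,v,\xi)\in K\times\mathbb S^2$ let
\[
\Phi(t,v,\xi)=\xi\cdot A(t,v)\xi=\int\xi\cdot a(v-w)\xi\;f(t,w)\,dw.
\]
The kernel is positive off the line $v+\R\xi$ and $M>0$, so $\Phi>0$. Replace $a$ by $\theta a$, where $\theta\in C_c^\infty(\R^3\setminus\{0\})$ and $0\le\theta\le1$. The resulting integral is continuous in $t$, and Lipschitz in $(v,\xi)$ uniformly in $t$, so it is continuous. Since $\Phi$ is the supremum of these integrals over $\theta$, it is lower semicontinuous. It therefore attains a positive minimum.
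\end{proof}

\begin{lem}\label{coef}
Let $B'\Subset B''\Subset B$ be balls, let $m\ge0$, and let $1\le r\le s\le\infty$ satisfy $\frac1r-\frac1s=\frac1q$. There is a constant $C$ such that, for all $t\in J$,
\[
\|A(t)\|_{W^{m+1,s}(B')}\le C\big(\|f(t)\|_{W^{m,r}(B'')}+M\big).
\]
In particular, taking $m=0$ and $(r,s)=(q,\infty)$, we have $A,\nabla A\in L^\infty_\loc(\omega)$.
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(B'')$ equal to $1$ near $\overline{B'}$, and write
\begin{equation}\label{split}
A=a*(\chi f)+a*\big((1-\chi)f\big).
\end{equation}
On $B'$ the second term involves $a$ only at a positive distance from the origin, so each of its derivatives is bounded by $CM$. The first term involves $a$ only on a bounded set, and $a\in W^{1,q'}_\loc(\R^3)$ because $|\nabla a|\le C|z|^{-2}$. Put at most one derivative on $a$ and the others on $\chi f$, and apply Young's inequality with $1+\frac1s=\frac1{q'}+\frac1r$.
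\end{proof}

Next we write the equation in the sense of distributions. The reader may take this from \cite[Corollary 1.1]{D}, as is done in \cite{BP}. Under \eqref{hyp} it is only an integration by parts (compare \cite{T2}), which we include to keep the proof independent of \cite{D}.

\begin{lem}\label{weak}
In $\mathcal D'(\omega)$,
\begin{equation}\label{FP}
\partial_tf=\partial_i\partial_j(A_{ij}f)-2\,\partial_i(f\,\partial_jA_{ij}).
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\omega)$ and $Y=\Pi\big(\nabla\varphi(t,v)-\nabla\varphi(t,w)\big)$. Use the coordinates $y=v+w$ and $\varrho\sigma=v-w$, with $\varrho>0$ and $\sigma\in\mathbb S^2$. Then $\Pi\tn=\frac2\varrho\nabla_\sigma$. The field $Y$ is tangent to the sphere, so $\tn\cdot Y=\frac2\varrho\dv_\sigma Y$. By property 2 and Fubini's theorem, for almost every $(t,y,\varrho)$ the function $\sigma\mapsto G$ lies in $W^{1,2}(\mathbb S^2)$. Hence $2G\nabla_\sigma G=\nabla_\sigma(G^2)$ and
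\[
\int_{\mathbb S^2}G\,\Pi\tn G\cdot Y\,d\sigma=-\frac12\int_{\mathbb S^2}G^2\,\tn\cdot Y\,d\sigma.
\]
Since $\partial_j\Pi_{ij}(z)=|z|\,b_i(z)$, we have, omitting $t$,
\[
G^2\,\tn\cdot Y=f(v)f(w)\Big[a_{ij}(v-w)\big(\partial_i\partial_j\varphi(v)+\partial_i\partial_j\varphi(w)\big)+2b_i(v-w)\big(\partial_i\varphi(v)-\partial_i\varphi(w)\big)\Big].
\]
By \eqref{abs}, each of the four terms is integrable in $(t,v,w)$. Insert this in \eqref{Hform} and exchange $v$ and $w$ in two of the terms. As $a$ is even and $b$ is odd, we obtain
\[
-\iint f\,\partial_t\varphi\,dv\,dt=\iint f\,\big(A_{ij}\partial_i\partial_j\varphi+2(b_i*f)\,\partial_i\varphi\big)\,dv\,dt.
\]
This is \eqref{FP}, because $b_i*f=\partial_jA_{ij}$.
\end{proof}

The next lemma is the only parabolic estimate in the paper.

\begin{lem}\label{energy}
Let $u\in L^2_\loc(\omega)$ and $F\in L^2_\loc(\omega;\R^3)$ satisfy
\begin{equation}\label{lin}
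\partial_tu=\partial_i\partial_j(A_{ij}u)+\dv F\qquad\text{in }\mathcal D'(\omega).
\end{equation}
Then $u\in L^\infty_tL^2_v\cap L^2_tW^{1,2}_v$ locally.
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(\omega)$ and $U=\zeta u$. Then $\partial_tU=\partial_i\partial_j(A_{ij}U)+\dv H+h$, where
\[
H=\zeta F-2uA\nabla\zeta,\qquad h=u\,\partial_t\zeta+uA_{ij}\partial_i\partial_j\zeta-F\cdot\nabla\zeta.
\]
The functions $U,H,h$ are square integrable and compactly supported in a cylinder $\omega'\Subset\omega$. On $\omega'$, the matrix $A$ satisfies $A\ge cI$ and is Lipschitz in $v$ uniformly in $t$, by Proposition \ref{ell} and Lemma \ref{coef}.

Let a subscript $\eps$ denote convolution in $v$ with a standard mollifier $\rho_\eps$, where $\eps$ is so small that supports stay in $\omega'$. Then
\[
\partial_tU_\eps=\dv\big(A\nabla U_\eps+R+H_\eps\big)+h_\eps,
\]
where
\[
R_i=\partial_j(A_{ij}U)_\eps-A_{ij}\partial_jU_\eps=\int\partial_j\rho_\eps(v-w)\big(A_{ij}(t,w)-A_{ij}(t,v)\big)U(t,w)\,dw.
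\]
Write $\|\cdot\|$ for the norm of $L^2(\R^3)$. The Lipschitz bound gives $|R|\le C\,(|z||\nabla\rho_\eps|)*|U|$, and the $L^1$ norm of $|z||\nabla\rho_\eps(z)|$ does not depend on $\eps$. So $\|R\|\le C\|U\|$ uniformly in $\eps$.

For fixed $\eps$ we have $\partial_tU_\eps\in L^2(\omega')$, so we may multiply the equation by $U_\eps$ and integrate in $v$:
\[
\frac12\frac{d}{dt}\|U_\eps\|^2+c\|\nabla U_\eps\|^2\le\big(C\|U\|+\|H\|\big)\|\nabla U_\eps\|+\|h\|\,\|U\|.
\]
Absorb $\|\nabla U_\eps\|$ into the left-hand side and integrate in time. Since $U_\eps$ vanishes near $t=0$,
\[
\sup_t\|U_\eps\|^2+\int_J\|\nabla U_\eps\|^2\,dt\le C\int_J\big(\|U\|^2+\|H\|^2+\|h\|^2\big)\,dt,
\]
with $C$ independent of $\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
All function spaces in this proof are meant locally. Fix $k\ge0$, and if $k\ge1$ assume $(P_{k-1})$. In either case $f\in L^2_tW^{k,2}_v$; for $k=0$ this follows from \eqref{hyp}. Define $p$ by $\frac1p+\frac1q=\frac12$. We claim that
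\begin{equation}\label{products}
|\nabla^{m+1}A|\,|\nabla^{k-m}f|\in L^2_tL^2_v\qquad\text{for }0\le m\le k.
\end{equation}
This follows from H\"older's inequality and the table below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \nabla^{m+1}A & \nabla^{k-m}f\\ \hline
m=0 & L^\infty_tL^\infty_v & L^2_tL^2_v\\
0<m<k & L^2_tL^\infty_v & L^\infty_tL^2_v\\
m=k & L^2_tL^p_v & L^\infty_tL^q_v
\end{array}
\]
The last column comes from $(P_{k-1})$ and \eqref{hyp}. The middle column is Lemma \ref{coef}, with $(r,s)=(q,\infty)$ in the first two rows and $(r,s)=(2,p)$ in the third. In the second row we also use the Sobolev embedding $W^{k,2}\subset W^{m,q}$, which holds because $m<k$ and $q\le6$.

Now let $|\beta|=k$ and $u=\partial^\beta f\in L^2_tL^2_v$. Applying $\partial^\beta$ to \eqref{FP} shows that $u$ solves \eqref{lin} with
\[
F_i=\partial_j\big[\partial^\beta(A_{ij}f)-A_{ij}\partial^\beta f\big]-2\,\partial^\beta(f\,\partial_jA_{ij}).
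\]
For almost every $t$ we have $f(t)\in W^{k,2}$ and $A(t)\in W^{k+1,2}$, so Leibniz's rule applies. The bracket is a linear combination of products $\partial^\gamma A_{ij}\,\partial^{\beta-\gamma}f$ with $\gamma\ne0$. Both factors lie in $W^{1,2}$, so the rule applies once more. Thus $F$ is a linear combination of products with $k+1$ derivatives in total, at least one of which falls on $A$. These are the products in \eqref{products}, so $F\in L^2_tL^2_v$. Lemma \ref{energy} gives $(P_k)$.
\end{proof}

\section{From $L^\infty_tW^{k,2}_v$ to $H^*_{\alpha+2}$}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{sobolev} and Sobolev embedding, every $\partial^\beta f$ is locally bounded in $\omega$. By Lemma \ref{coef} so is every $\partial^\beta A$, and then by \eqref{FP} so is every $\partial_t\partial^\beta f$. Hence $f$ has a representative for which all the $\partial^\beta f$ are locally Lipschitz in $(t,v)$. This representative agrees with $f(t,\cdot)$ almost everywhere in $B$ for every $t\in J$, since both are continuous in $t$ with values in $\mathcal D'(B)$. Expanding \eqref{FP} and using $\partial_i\partial_jA_{ij}=-8\pi f$, we find that
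\begin{equation}\label{final}
\partial_tf=A_{ij}\partial_i\partial_jf+8\pi f^2\qquad\text{in }\mathcal D'(\omega).
\end{equation}

Let $\Omega\subset J'\times B'\Subset\omega$, and split $A$ on this cylinder as in \eqref{split}. The first term is Lipschitz in $t$, because $\chi f$ is and $a\in L^1_\loc$. The second term is
\[
\int\psi_v(w)f(t,w)\,dw,\qquad \psi_v(w)=(1-\chi(w))\,a(v-w).
\]
The smooth functions $\psi_v$, $v\in B'$, are bounded in $W^{2,\infty}(\R^3)$, so Proposition \ref{time} applies uniformly in $v$. Together with the bound on $\nabla A$, this gives
\[
|A(t,v)-A(s,w)|\le C\big(|v-w|+|t-s|^{1/2}\big)\qquad\text{on }J'\times B'.
\]
The right-hand side of \eqref{final} is therefore Lipschitz for the parabolic distance. In particular it is continuous, so $\partial_tf$ exists classically and \eqref{final} holds pointwise. All four of $f$, $\nabla f$, $\nabla^2f$ and $\partial_tf$ are now Lipschitz on $J'\times B'$ for the parabolic distance, and hence $\alpha$-H\"older on $\overline\Omega$ for every $0<\alpha<1$.
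\end{proof}

\end{document}
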